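\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Odani's amplitude conjecture]{A proof of Odani's conjecture on the amplitude of the van der Pol limit cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Van der Pol equation, Li\'enard system, limit cycle, amplitude, Schwarz lemma}

\begin{document}

\begin{abstract}
Let $A(\mu)$ be the amplitude of the limit cycle of $\ddot x+\mu(x^2-1)\dot x+x=0$. We show that
\[
2+\min\{\mu^2/500,\ \mu^{-4/3}/100\}<A(\mu)<2.0235\qquad\text{for all }\mu>0,
\]
and that $A(3.3)>2.0234$. This proves Odani's conjecture $2<A(\mu)<2.0235$ in full. It also strengthens the recent bound $A(\mu)>2$ of Liu and Zhuang by a gap of optimal order at both ends of the parameter range. The main tools are a convexity property and an analyticity property of symmetric Li\'enard systems. They reduce the upper bound to a short list of polynomial inequalities in one variable.
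\end{abstract}

\maketitle

\section{Introduction}

The van der Pol equation
\begin{equation}\label{vdp}
\ddot x+\mu(x^2-1)\dot x+x=0,\qquad \mu>0,
\end{equation}
is the basic example of a Li\'enard system with a single attracting limit cycle. The amplitude $A(\mu)$ is the largest value of $|x|$ on this cycle. In the weakly nonlinear and relaxation limits,
\begin{equation}\label{asym}
\begin{aligned}
A(\mu)&=2+\mu^2/96+O(\mu^4)&&(\mu\to0^+),\\
A(\mu)&=2+(0.7793\ldots+o(1))\,\mu^{-4/3}&&(\mu\to+\infty);
\end{aligned}
\end{equation}
see Cartwright \cite{Ca} and Amore, Boyd and Fern\'andez \cite{ABF}. Between these limits, numerical integration indicates a maximum of about $2.02342$ near $\mu=3.3$ \cite{LAL}.

Odani \cite{Od} proved that $A(\mu)<2.3439$ and conjectured that $2<A(\mu)<2.0235$ for all $\mu>0$. The upper bound was lowered to $\sqrt5$ by Yang and Zeng \cite{YZ}, to $2.0976$ by Cao and Liu \cite{CL}, and to $2.0672$ by Turner, McClintock and Stefanovska \cite{TMS}. The last value is the best that we have found in the literature. Recently Liu and Zhuang \cite{LZ} proved the lower half $A(\mu)>2$, with the help of computer certificates for polynomials of bidegrees $(194,48)$ and $(175,87)$. They left the upper half open. We prove the upper half and sharpen the lower one.

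\begin{thm}\label{main}
For every $\mu>0$, the amplitude of the limit cycle of \eqref{vdp} satisfies
\[
2+\min\Big\{\frac{\mu^2}{500},\ \frac{\mu^{-4/3}}{100}\Big\}<A(\mu)<2.0235 .
\]
Moreover $A(3.3)>2.0234$, so that $\sup_{\mu>0}A(\mu)=2.0234\ldots$.
\end{thm}

By \eqref{asym}, both exponents in the lower bound are optimal, although the two constants are not. The proof of the lower bound uses neither the theorem of \cite{LZ} nor the tables in our appendix. Liu and Zhuang also conjecture that $A$ has exactly one critical point. We do not prove that conjecture.

The upper bound leaves a margin of less than $10^{-4}$, and it must hold for a continuum of parameters. We handle this by two properties of the symmetric Li\'enard system
\begin{equation}\label{lien}
\dot x=v,\qquad \dot v=-x-\mu f(x)v,\qquad f=F',
\end{equation}
under the following classical hypothesis.
\begin{itemize}
\item[(H)] $F\in C^1(\mathbb R)$ is odd, $f(0)<0$, $f$ has exactly one positive zero $a$, and $F(x)\to+\infty$ as $x\to+\infty$.
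\end{itemize}
Under (H), system \eqref{lien} has a unique limit cycle, which attracts all nonconstant solutions; see \cite[Section~3.8]{Pe} and \cite[Theorem~1.2]{LZ}. We again write $A(\mu)$ for its amplitude. Let $c>0$ be defined by $F(c)=-F(a)$. For \eqref{vdp} we have $F(x)=x^3/3-x$, $a=1$ and $c=2$.

Fix $\alpha\ge c$. Let $Y_-(\mu,\alpha)$ be the value of $v$ at which the forward orbit of $(-\alpha,0)$ first meets $x=0$. Define $Y_+(\mu,\alpha)$ in the same way from the backward orbit of $(\alpha,0)$. The forward orbit of $(-\alpha,0)$ next meets the $x$-axis beyond $\alpha$ exactly when $Y_->Y_+$. By central symmetry and attraction we obtain the familiar criterion, also used in \cite{LZ}:
\begin{equation}\label{crit}
\operatorname{sgn}\big(A(\mu)-\alpha\big)=\operatorname{sgn}\big(Y_-(\mu,\alpha)-Y_+(\mu,\alpha)\big).
\end{equation}
Define $h=h_\alpha$ by
\begin{equation}\label{defh}
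Y_+(\mu,\alpha)=\mu F(\alpha)+\alpha h(\mu).
\end{equation}

\begin{thm}\label{struct}
Assume (H), and fix $\alpha\ge c$.
\begin{itemize}
\item[(i)] The function $\mu\mapsto Y_-(\mu,\alpha)-\mu F(c)$ is convex and nonincreasing.
\item[(ii)] The function $h$ extends holomorphically to $\Re\mu>0$. There it satisfies $\Re h>0$ and $\Im h\cdot\Im\mu\le0$. In particular, $\mu h(\mu)$ is nondecreasing for $\mu>0$.
\end{itemize}
\end{thm}

Part (i) bounds $Y_-$ from above by chords. Part (ii) allows us to recover $h$ accurately from five of its values by the Schwarz lemma.

Section~\ref{sec:gen} contains the comparison lemmas and the proof of Theorem~\ref{struct}. In Section~\ref{sec:vdp} we prove Theorem~\ref{main}, dividing the parameter range into three regimes as in \cite{LZ}. Appendix~\ref{app} lists the comparison polynomials.

\section{Results for symmetric Li\'enard systems}\label{sec:gen}

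Throughout this section (H) holds and $\alpha\ge c$. The two arcs that define $Y_\pm$ cannot return to $v=0$ while $x\ne0$. Neither tends to the origin: the origin is a source, and $v+\mu F(x)\ge\mu F(\alpha)>0$ on the right arc. Hence they are graphs $v=v_\pm(s)$ over $s=|x|\in[0,\alpha]$, positive on $[0,\alpha)$, with
\begin{equation}\label{arcs}
v_\pm'=\mp\mu f(s)-\frac{s}{v_\pm},\qquad v_\pm(\alpha)=0,\qquad v_\pm(0)=Y_\pm .
\end{equation}
Put $G(z)=(F(\alpha)-F(\alpha z))/\alpha$, which is positive on $[0,1)$. Writing $v_+(\alpha z)=\alpha(H(z)+\mu G(z))$, we get
\begin{equation}\label{eqH}
-H'=\frac{z}{H+\mu G},\qquad H(1)=0,\qquad H(0)=h(\mu).
\end{equation}

Piecewise comparison curves are a classical device for this equation; see, for example, \cite{PW}. An \emph{upper solution} is a positive, piecewise $C^1$ function $V$ on $[0,\alpha)$ such that
\begin{equation}\label{upper}
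\mu f-V'\ge s/V,\qquad\text{and}\qquad V(s-)\ge V(s+)\ \text{ at each jump}.
\end{equation}
A \emph{lower solution} is positive and piecewise $C^1$ on some $[0,s_*)\subset[0,\alpha)$, tends to $0$ at $s_*$, and satisfies the reverse inequalities.

\begin{lem}\label{comp}
An upper solution satisfies $V(0)\ge Y_-$, and a lower solution satisfies $V(0)\le Y_-$.
\end{lem}

\begin{proof}
For an upper solution, $e=v_--V$ satisfies $-e'\le-se/(v_-V)$. So $e$ cannot grow as $s$ decreases wherever $e>0$, and it does not grow at a jump. Since $\limsup_{s\to\alpha}e\le0$, we get $e\le0$. The other case is the same, starting from $s_*$.
\end{proof}

The next inequality is a form of the variational principle of Benguria and Depassier \cite{BD}. A principle of this kind was applied to limit cycles by Depassier and Mura \cite{DM}.

\begin{lem}\label{var}
Let $\phi\in C^1[0,\alpha]$ be nonincreasing, with $\phi(0)=1$ and $\phi=0$ near $\alpha$. Then
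\[
Y_-\ge\int_0^\alpha\Big(2\sqrt{s\phi|\phi'|}-\mu F|\phi'|\Big)\,ds .
\]
\end{lem}

\begin{proof}
By \eqref{arcs},
\[
Y_-=-\int_0^\alpha\big(\phi\,(v_--\mu F)\big)'\,ds=\int_0^\alpha\Big(|\phi'|v_-+\frac{s\phi}{v_-}-\mu F|\phi'|\Big)\,ds.
\]
Apply the arithmetic--geometric mean inequality to the first two terms.
\end{proof}

\begin{lem}\label{defect}
Let $\tilde H$ be piecewise $C^1$ on $[0,1)$ and continuous at $1$. Suppose that $W=\tilde H+\mu G>0$ on $[0,1)$. Then, for $0\le z_0<1$,
\[
|H(z_0)-\tilde H(z_0)|\le|\tilde H(1)|+\int_{z_0}^1\frac{|\tilde H'W+z|}{W}\,dz+\sum\big|\text{jumps of $\tilde H$ on $[z_0,1]$}\big| .
\]
\end{lem}

\begin{proof}
The difference $e=H-\tilde H$ satisfies
\[
-e'=-\frac{z\,e}{(H+\mu G)W}+\frac{\tilde H'W+z}{W}.
\]
The first term on the right can only reduce $|e|$ as $z$ decreases.
\end{proof}

We also need the following standard version of the Schwarz lemma for inexact data.

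\begin{lem}\label{schwarz}
Let $\psi$ be holomorphic with $|\psi|\le1$ on $\Re\zeta>0$. Let $\mu_1,\dots,\mu_n>0$ be distinct, and put $b_i(\zeta)=(\zeta-\mu_i)/(\zeta+\mu_i)$. Then, for $\mu>0$,
\[
|\psi(\mu)|\le\prod_j|b_j(\mu)|+\sum_i\eta_i\prod_{j\ne i}|b_j(\mu)|,
\qquad \eta_i=\frac{|\psi(\mu_i)|}{\prod_{j\ne i}|b_j(\mu_i)|}.
\]
\end{lem}

\begin{proof}
Let $b=\prod b_j$. By continuity we may assume that $\mu$ is not a node. Integrate $2\mu\psi(\zeta)/\big(b(\zeta)(\zeta^2-\mu^2)\big)$ along $\Re\zeta=\varepsilon$, and let $\varepsilon\to0^+$. On the imaginary axis $|b|=1$, and $\int_{\mathbb R}2\mu(y^2+\mu^2)^{-1}dy=2\pi$. Hence the residue theorem gives
\[
\Big|\psi(\mu)-\sum_i\psi(\mu_i)\frac{4\mu\mu_i}{(\mu+\mu_i)^2}\prod_{j\ne i}\frac{b_j(\mu)}{b_j(\mu_i)}\Big|\le|b(\mu)| .
\]
Now use $4\mu\mu_i\le(\mu+\mu_i)^2$.
\end{proof}

\subsection{Proof of Theorem \ref{struct}}

(i) Let $v_0,v_1$ be the functions $v_-$ for the parameters $\mu_0,\mu_1$, and let $0\le\lambda\le1$. Since $1/V$ is convex in $V>0$, the function $(1-\lambda)v_0+\lambda v_1$ is an upper solution for $(1-\lambda)\mu_0+\lambda\mu_1$. Lemma~\ref{comp} gives convexity.

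For $\mu>\mu_0$, put $V=v_0+(\mu-\mu_0)(F+F(c))$. Since $F\ge-F(c)$ on $[0,\infty)$, we have $V\ge v_0$ and $\mu f-V'=s/v_0\ge s/V$. Lemma~\ref{comp} gives monotonicity.

(ii) For $\delta>0$ and $\Re\mu>0$, let $H_\delta$ solve the differential equation in \eqref{eqH} with $H_\delta(1)=\delta$. As long as $\Re H_\delta>0$, we have $\Re(-H_\delta')\ge0$. Thus $\Re H_\delta\ge\delta$ and $|H_\delta'|\le1/\delta$. So $H_\delta$ exists on $[0,1]$ and depends holomorphically on $\mu$. Moreover,
\[
(\Im H_\delta)'=\frac{z\,(\Im H_\delta+G\Im\mu)}{|H_\delta+\mu G|^2},\qquad\Im H_\delta(1)=0 .
\]
Solving this as a linear equation for $\Im H_\delta$ gives $\Im H_\delta\cdot\Im\mu\le0$ on $[0,1]$.

For real $\mu>0$, Lemma~\ref{defect} gives $|H_\delta(0)-h(\mu)|\le\delta$. The functions $\mu\mapsto H_\delta(0)$ take values in a half-plane. By Vitali's theorem they converge locally uniformly, as $\delta\to0^+$, to an extension of $h$. The limit satisfies $\Im h\cdot\Im\mu\le0$ and $\Re h\ge0$. The minimum principle then gives $\Re h>0$.

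Finally, the Schwarz--Pick lemma for the right half-plane gives $|\log(h(\mu)/h(\mu'))|\le|\log(\mu/\mu')|$ for $\mu,\mu'>0$. Hence $\mu h(\mu)$ is nondecreasing. \qed

\section{Results for the van der Pol equation}\label{sec:vdp}

From now on $F(x)=x^3/3-x$, so that
\[
G(z)=\tfrac13\alpha^2(1-z^3)-(1-z).
\]
Terminating decimals denote exact rational numbers unless stated otherwise. For the upper bound we use
\[
\alpha_*=\sqrt{4.09455}=2.0234994\ldots<2.0235,\qquad F(\alpha_*)=0.36485\,\alpha_* .
\]

\subsection*{Partial sums and positivity}
For a polynomial $R(t)=\sum r_kt^k$, let $S_k=r_0+\dots+r_k$ for $k\ge0$. Then $R(t)=(1-t)\sum_{k\ge0}S_kt^k$ on $[0,1)$. Therefore
\begin{equation}\label{ps}
\min_kS_k\le R\le\max_kS_k\ \text{ on }[0,1],\qquad
\int_0^1|R|\,dt\le\sum_{k\ge0}\frac{|S_k|}{(k+1)(k+2)} .
\end{equation}
On $[-1,0]$ we apply the same bounds to $R(-t)$. Appendix~\ref{app} uses \eqref{ps} to prove the following lemma.

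\begin{lem}\label{data}
{\rm(a)} Put $u(\mu)=Y_-(\mu,\alpha_*)/\alpha_*-0.36485\,\mu$. Then
{\small\[
\begin{array}{c|ccccccc}
\mu&1.2&1.9&2.6&3&3.3&3.7&6\\\hline
Y_-\le&2.25067&2.5646&2.940676&3.168798&3.344038&3.581734&5.0006\\
u\le&0.67445&0.57420&0.50466&0.47145&0.44860&0.42013&0.28217
\end{array}
\]}%
{\rm(b)} $Y_-(3.3,\alpha)\ge3.343933$ for every $\alpha\ge2$.

\noindent{\rm(c)} For $\alpha=\alpha_*$ we have $|h(\mu)-\tilde h|\le\varepsilon$, where
{\small\[
\begin{array}{c|ccccc}
\mu&1.4&2.6&3.3&4&6\\\hline
\tilde h&0.659035&0.507790&0.448941&0.403119&0.314657\\
10^6\varepsilon&155&28&30&61&408
\end{array}
\]}%
For $\mu=3.3$ we also have $H(0.64)\ge0.368$.
\end{lem}

\subsection{Relaxation oscillation regime}

\begin{prop}\label{lowlarge}
If $\mu\ge2$, then $A(\mu)>2+\mu^{-4/3}/100$.
\end{prop}

\begin{proof}
Let $\alpha=2+\mu^{-4/3}/100<2.004$. We have $G\ge(1-z)(1+2z)^2/3$ and $H+\mu G\ge2\sqrt{\mu GH}$. So \eqref{eqH} gives
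\[
h^{3/2}\le\frac{3}{4\sqrt\mu}\int_0^1\frac{\sqrt3\,z\,dz}{(1+2z)\sqrt{1-z}}
=\frac{3}{4\sqrt\mu}\Big(\sqrt3-\frac{\log(\sqrt2+\sqrt3)}{\sqrt2}\Big)<\frac{0.6912}{\sqrt\mu}.
\]
Hence $h<0.782\,\mu^{-1/3}$. Also $F(\alpha)\le\frac23+3.017(\alpha-2)$. By \eqref{defh},
\begin{equation}\label{Yplus}
Y_+<\tfrac23\mu+1.598\,\mu^{-1/3}.
\end{equation}

Next put $\delta=(2/\mu)^{2/3}\in(0,1]$, $X=1.7r-1$ and $s=1+\delta X$. In Lemma~\ref{var}, take $\phi=(1-r^3)^{3/2}$ for $0\le r\le1$, extended by $1$ to the left and by $0$ to the right. Write $\langle\cdot\rangle$ for the mean with respect to $-d\phi$. Since $F(s)=-\frac23+\delta^2X^2+\frac13\delta^3X^3$, we obtain $Y_-\ge\frac23\mu+\sqrt\delta\,\Psi(\delta)$, where
\[
\Psi(\delta)=2\sqrt{7.65}\int_0^1\sqrt{1+\delta X}\;r(1-r^3)\,dr-2\langle X^2\rangle-\tfrac23\delta\langle X^3\rangle .
\]
The moments $m_j=\langle r^j\rangle=\Gamma(1+\frac j3)\Gamma(\frac52)/\Gamma(\frac52+\frac j3)$ are $m_1=0.6883\ldots$, $m_2=0.5117\ldots$ and $m_3=2/5$. Thus
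\begin{align*}
\Psi(0)&=0.6\sqrt{7.65}-2(2.89\,m_2-3.4\,m_1+1)>1.38,\\
\Psi(1)&=\tfrac{24}{55}\sqrt{13.005}+3.4\,m_1-\tfrac23(1.7)^3m_3-\tfrac43>1.27 .
\end{align*}
The function $\Psi$ is concave, so $\Psi>1.27$ on $[0,1]$. As $1.27\sqrt[3]2>1.6$, we get $Y_->\frac23\mu+1.6\,\mu^{-1/3}$. Now compare with \eqref{Yplus} and use \eqref{crit}.
\end{proof}

\begin{prop}\label{uplarge}
If $\mu\ge6$, then $A(\mu)<\alpha_*$.
\end{prop}

\begin{proof}
Take $\alpha=\alpha_*$. Theorem~\ref{struct} and Lemma~\ref{data} give $Y_--\frac23\mu\le1.0006$ and $\alpha_*\mu h(\mu)\ge6\alpha_*h(6)>3.8$. Since $F(\alpha_*)>\frac23+0.0716$,
\[
Y_+-\tfrac23\mu>0.0716\,\mu+3.8/\mu\ge2\sqrt{0.0716\cdot3.8}>1.04 .
\]
The claim follows from \eqref{crit}.
\end{proof}

\subsection{Weakly nonlinear regime}

Here we use closed algebraic curves that the flow crosses in one direction, in the spirit of \cite{GN}. Our curves are quadratic in the velocity. Given $B>0$ and a polynomial $Q(\chi)$, define the polynomials
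\begin{gather*}
k=(1-\chi)Q,\qquad M=B\chi-1+k+2\chi k',\\
\Lambda=\frac1{1-\chi}\Big(\int_\chi^1(Br-1)k(r)\,dr-2\chi k^2\Big),\qquad
E=M(1+\mu^2\Lambda)-\chi Q .
\end{gather*}

\begin{lem}\label{curve}
Suppose that $1+\mu^2\Lambda>0$ on $[0,1]$. If $E\ge0$ on $[0,1]$, then $A(\mu)^2\le B$. If $E\le0$ on $[0,1]$, then $A(\mu)^2\ge B$.
\end{lem}

\begin{proof}
Put $x=\sqrt B\,\xi$, $w=\dot\xi$, $\chi=\xi^2$ and $q=\mu\xi k(\chi)$. Let
\[
K=w^2-2qw-D,\qquad D=(1-\chi)(1+\mu^2\Lambda).
\]
We have $\dot w=-\xi-\mu(B\chi-1)w$, and
\[
q_\xi+\mu(B\chi-1)=\mu M,\qquad D_\xi=-2\xi-2\mu(B\chi-1)q-4qq_\xi .
\]
Therefore
\[
\dot K=-2\mu M(w^2-2qw)+2\xi q=-2\mu MK-2\mu(1-\chi)E .
\]
The set $\Omega=\{|\xi|<1,\ K<0\}$ is bounded and open, and it contains $(-1,1)\times\{0\}$. On $\xi=\pm1$ we have $K=w^2\ge0$.

If $E\ge0$, then $\Omega$ is forward invariant, so its closure contains the limit cycle. If $E\le0$, then $\Omega$ is backward invariant. Its complement is then closed and forward invariant, so it contains the cycle, and in particular the point $(A/\sqrt B,0)$.
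\end{proof}

\begin{prop}\label{lowsmall}
If $0<\mu\le2$, then $A(\mu)^2\ge4+\mu^2/100$. In particular, $A(\mu)>2+\mu^2/500$.
\end{prop}

\begin{proof}
Let $\theta=8\mu^2/(8+\mu^2)$. Then $\theta=\mu^2(1-\theta/8)$ and $\frac23\mu^2\le\theta\le\frac83$. Take
\[
B=4+0.015\,\theta,\qquad Q=1+\theta p,\qquad p=-0.07\chi+0.075\chi^2,
\]
and write $\omega=1-\chi$. Expanding, we find $M=\chi(1+\theta m)$ and
\[
\Lambda=\omega\big(\tfrac23\omega-\tfrac12+0.24\,\theta\omega\chi^2+\theta\rho\big),
\]
where $m=0.005+0.325\,\omega-0.525\,\omega^2$ and
\[
\rho=-\frac1{200}+\frac{\omega}{120}-\frac{3\omega^2}{800}
+\theta\Big(\frac{0.015}{\omega^2}\int_\chi^1r(1-r)p(r)\,dr-2\chi p^2\Big).
\]
The sum of the first three terms of $\rho$ lies in $[-0.005,-0.0004]$. Since $-0.017\le p\le0.005$, the last term lies in $[-0.002,0.0001]$. Hence $-0.007\le\rho\le0$. In particular $\Lambda>-1/4$, so $1+\mu^2\Lambda>0$.

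We also have $1+\theta m>0$ and $m-p=\omega(0.405-0.6\,\omega)$. It follows that $E\le\mu^2\chi\omega\,\Pi(\theta)$, where
\[
\Pi(\theta)=(1-\theta/8)(0.405-0.6\,\omega)+(1+\theta m)\big(\tfrac23\omega-\tfrac12+0.24\,\theta\omega\chi^2\big).
\]
This is quadratic in $\theta$. For $0\le\theta\le\frac83$ it is therefore a convex combination of $\Pi(0)$, $\Pi(0)+\frac43\Pi'(0)$ and $\Pi(\frac83)$. The first two are negative, because
\[
\Pi(0)=\frac{\omega}{15}-0.095<-0.028,\qquad
\Pi'(0)=-\frac{17}{320}+\frac{187\omega-\omega^2}{1200}-0.11\,\omega^3<0.019 .
\]
Put $y=\omega-0.7\in[-0.7,0.3]$. With coefficients rounded to four decimals,
\[
\Pi(\tfrac83)=-0.0035+0.0178y-0.4480y^2-0.1099y^3-0.7893y^4-0.8960y^5 .
\]
The last two terms have a nonpositive sum, so $\Pi(\frac83)\le-0.0034+0.018|y|-0.37y^2<0$. Thus $E\le0$, and Lemma~\ref{curve} gives $A^2\ge B\ge4+\mu^2/100$.
\end{proof}

\begin{prop}\label{upsmall}
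If $0<\mu\le1.2$, then $A(\mu)^2\le4.094<\alpha_*^2$.
\end{prop}

\begin{proof}
Take $B=4.094$ and $Q=1.012-0.056\chi+0.07\chi^3$. Then $E$ is affine in $\mu^2$, and we check its sign at the two ends of the range. For $\mu=0$,
\[
E=(0.012-0.122\chi+0.336\chi^2)+0.7\chi^3(0.7-\chi).
\]
The quadratic has no real zero, so $E>0$ on $[0,0.7]$. On $[0.7,1]$ the function $E$ is concave and $E(1)=0.016$, so it is positive there too.

For $\mu=1.2$, put $t=2\chi-1$. To within $0.01$, the coefficients of $1,t,\dots,t^{12}$ in $10^3E$ are
\[
4.39,\ {-5.84},\ 31.66,\ {-1.09},\ {-19.58},\ 9.25,\ 0.97,\ {-1.47},\ {-1.84},\ {-0.39},\ {-0.05},\ {-0.02},\ 0 .
\]
After we subtract $4(1-0.73t)^2$, all partial sums exceed $0.3$ for both signs of $t$. By \eqref{ps}, $E>0$.

Hence $E>0$ for $0\le\mu\le1.2$. The case $\mu=0$ gives $M>\chi Q\ge0$, and then $E>0$ forces $1+\mu^2\Lambda>0$. Now apply Lemma~\ref{curve}.
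\end{proof}

\subsection{Intermediate regime}

\begin{prop}\label{upmid}
If $1.2\le\mu\le6$, then $A(\mu)<\alpha_*$.
\end{prop}

\begin{proof}
Take $\alpha=\alpha_*$. By \eqref{crit} and \eqref{defh}, we must show that $u<h$.

\emph{Step 1: a model for $h$.} Put
\[
h_0(\mu)=0.03301+\frac{2.35}{\mu+2.35},\qquad \psi=\frac{h-h_0}{h+h_0}.
\]
On $\Re\mu>0$, the function $h_0$ satisfies the same sign conditions as $h$ does in Theorem~\ref{struct}(ii). Hence $\Re(h\overline{h_0})>0$, that is, $|\psi|<1$. Lemma~\ref{data}(c) gives
\[
10^6|\psi|\le610,\ 63,\ 40,\ 120,\ 990\qquad\text{at}\qquad\mu=1.4,\ 2.6,\ 3.3,\ 4,\ 6,
\]
respectively. By the Schwarz--Pick lemma, the function
\[
\psi_1(\mu)=\frac{\psi(\mu)-\psi(3.3)}{1-\psi(3.3)\psi(\mu)}\cdot\frac{\mu+3.3}{\mu-3.3}
\]
is holomorphic and bounded by $1$. For $x,y\in(-1,1)$ we have $|x+y|/(1+xy)\le|x|+|y|$. Thus, for $\mu>0$,
\begin{equation}\label{psi}
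|\psi(\mu)|-4\cdot10^{-5}\le|\psi_1(\mu)|\,\frac{|\mu-3.3|}{\mu+3.3}\le|\psi(\mu)|+4\cdot10^{-5}.
\end{equation}

\emph{Step 2: interpolation.} Apply Lemma~\ref{schwarz} to $\psi_1$ with the nodes $1.4$, $2.6$, $4$, $6$. By \eqref{psi}, the numbers $\eta_i$ are at most $0.018$, $0.035$, $0.082$, $0.073$, respectively. On any interval, each $|b_j|$ is largest at an endpoint. Inserting these largest values, we obtain $|\psi_1|\le\beta$ as follows.
{\small\[
\begin{array}{c|cccccccc}
&[1.2,1.5]&[1.5,1.9]&[1.9,2.6]&[2.6,3]&[3,3.3]&[3.3,3.7]&[3.7,4.8]&[4.8,6]\\\hline
\beta&0.0162&0.0173&0.0143&0.0047&0.0049&0.0052&0.0084&0.0120
\end{array}
\]}%
Now $h=h_0(1+\psi)/(1-\psi)\ge h_0-2h_0|\psi|$, and $h_0<0.7$ on $[1.2,6]$. So \eqref{psi} gives
\begin{equation}\label{hlow}
h(\mu)\ge h_0(\mu)-6\cdot10^{-5}-\kappa\,|\mu-3.3|
\end{equation}
whenever $\kappa\ge2\beta h_0(\mu)/(\mu+3.3)$. On each of the eight intervals, the last expression is largest at the left endpoint. Hence the values of $\kappa$ in the next table are admissible.
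\[
\begin{array}{c|cccc}
\text{interval}&\kappa&m&n&0.03301+2\sqrt{2.35\,m}\\\hline
{}[1.2,1.9]&0.0051&0.1483&1.21169&>1.21369\\
{}[1.9,2.6]&0.0033&0.1026&1.01493&>1.01506\\
{}[2.6,3]&0.00082&0.0838&0.92011&>0.92054\\
{}[3,3.3]&0.00074&0.0769&0.88315&>0.88322\\
{}[3.3,3.7]&0.00071&0.07046&0.84676&>0.84684\\
{}[3.7,6]&0.0011&0.05888&0.77686&>0.77696
\end{array}
\]

\emph{Step 3: convexity.} For each row of this table, Lemma~\ref{data}(a) shows that
\[
u(\mu)+6\cdot10^{-5}+\kappa\,|\mu-3.3|\le n-m(\mu+2.35)
\]
at both endpoints of the interval. The left side is convex by Theorem~\ref{struct}(i), so the inequality holds on the whole interval. Together with \eqref{hlow}, this gives
\[
h-u\ge0.03301+\frac{2.35}{\mu+2.35}+m(\mu+2.35)-n\ge0.03301+2\sqrt{2.35\,m}-n>0 .\qedhere
\]
\end{proof}

\begin{prop}\label{sharp}
$A(3.3)>2.0234$.
\end{prop}

\begin{proof}
Let $\mu=3.3$. Write $G,H,h$ for the functions belonging to $\alpha_*$, and $G_1,h_1$ for those belonging to $\alpha_1=2.0234$. Put $\Delta=\alpha_*^2-\alpha_1^2=0.00040244$. The ratio
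\[
\frac{G-G_1}{G_1}=\frac{\Delta}{\alpha_1^2-3/(1+z+z^2)}
\]
is at most $\Delta/2.63$ for $z\ge0.64$, and at most $\Delta/1.094$ for all $z\in[0,1)$. Apply Lemma~\ref{defect} for $\alpha_1$ with $\tilde H=H$. The integrand there is at most $|H'|(G-G_1)/G_1$. By Lemma~\ref{data}(c),
\[
h_1\le h+\Delta\Big(\frac{H(0.64)}{2.63}+\frac{h-H(0.64)}{1.094}\Big)
\le0.448971+\Delta\Big(\frac{0.368}{2.63}+\frac{0.081}{1.094}\Big)<0.449058 .
\]
Therefore $Y_+(3.3,\alpha_1)=3.3F(\alpha_1)+\alpha_1h_1<3.34392$. This is less than $Y_-(3.3,\alpha_1)$ by Lemma~\ref{data}(b), and \eqref{crit} applies.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Propositions~\ref{lowlarge} and~\ref{lowsmall} give the lower bound. Propositions~\ref{uplarge}, \ref{upsmall} and~\ref{upmid} give $A(\mu)<\alpha_*<2.0235$ for all $\mu>0$. Proposition~\ref{sharp} gives the last assertion. \qed

\appendix
\numberwithin{table}{section}
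\section{Exact certificates}\label{app}

This appendix proves Lemma~\ref{data}. Each row of the two tables lists integers $c_0,c_1,\dots$, which define the polynomial $10^{-6}\sum c_kt^k$. These are rounded Taylor polynomials of solutions, some of them slightly adjusted, but the proof does not use their origin. To check a row, one expands a single polynomial $R$ with rational coefficients and forms its partial sums.

\subsection{The certificate for the left arc}

We use the four pieces
\begin{align*}
J_1&:\ s=0.35+0.35t,\quad |t|\le1;& J_2&:\ s=1+0.3t,\quad |t|\le1;\\
J_3&:\ s=1.3+0.5t,\quad 0\le t\le1;& J_4&:\ s=1.3+0.75t,\quad 0\le t\le1 .
\end{align*}
Table~\ref{tabL} gives $V$ on each piece. Where $V>0$, the differential inequality in \eqref{upper} says that
\[
R=\big(\mu(s^2-1)V-s\big)s_t-VV_t\ge0 .
\]
As a checksum, the last column gives $10^6R(1)$ to the nearest integer.

\begin{table}[ht]
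\caption{Seven upper solutions and, in the last block, one lower solution.}\label{tabL}
\footnotesize
$\begin{array}{c|c|l|r}
\mu&&c_0,c_1,\dots&10^6R(1)\\\hline
1.2&J_1&1816500,-436010,9630,10570,-980,-80&159\\
&J_2&1094500,-274130,32550,900,-680&269\\
&J_4&853000,-522100,197900,-20200,-14700&7395\\\hline
1.9&J_1&1897600,-648110,38160,17720,-1830,-280&274\\
&J_2&911820,-329040,62280,-1570,-1480&605\\
&J_4&642000,-535500,317800,-78100,3000&98768\\\hline
2.6&J_1&2041400,-858540,68850,25880,-2648,-468,-54&142\\
&J_2&807000,-371755,92611,-5803,-2645,345,108&77\\
&J_3&519800,-353490,179320,-49670,4360,11720&29823\\\hline
3&J_1&2136685,-978710,86828,30888,-3062,-605,-84,-4&96\\
&J_2&764040,-392654,110207,-8869,-3440,594,188,-23,-15&25\\
&J_3&470000,-347990,197050,-65730,8810,14860&42227\\\hline
3.3&J_1&2212230,-1068889,100422,34772,-3340,-713,-112,-8&101\\
&J_2&736920,-407104,123485,-11466,-4102,792,254,-38,-25&28\\
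&J_3&438700,-343160,208070,-79040,11220,13920&35329\\\hline
3.7&J_1&2316910,-1189238,118631,40092,-3670,-855,-154,-16&114\\
&J_2&705890,-425001,141309,-15284,-5052,1132,372,-67,-44&57\\
&J_3&403200,-335610,221540,-94920,19110,17740&60320\\\hline
6&J_1&2969000,-1884030,223520,72510,-4780,-1820,-480&1701\\
&J_2&591000,-507640,245840,-44070,-11460,5850,2640&2462\\
&J_3&280000,-252000,300000&1190016\\\hline\hline
3.3&J_1&2212130,-1068888,100421,34772,-3341,-712,-112,-4,5,2&-26\\
&J_2&736835,-407145,123442,-11497,-4123,781,247,-34,-22&-25\\
&J_4&438500,-515730,464200,-279450,21480,17440,-188400,-100000&-2958399
\end{array}$
\end{table}

In the first seven blocks, all partial sums of $R(t)$ are positive. On $J_1$ and $J_2$, so are those of $R(-t)$. For example, for $\mu=3.3$ on $J_2$, the coefficients of $10^6R$ are, to within $0.1$,
\[
3.1,\ {-0.3},\ 2.1,\ 0,\ 3.2,\ {-1.9},\ 11.0,\ {-0.5},\ 6.1,\ 15.6,\ {-9.3},\ {-1.3},\ 0.4,\ 0.1,\ 0,\ 0 .
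\]
Hence $R>0$ by \eqref{ps}. A zero of $V$ would give $R\le0$, so $V>0$. Evaluating at the ends of the pieces gives $V(s-)\ge V(s+)$ at $s=0.7$ and $s=1.3$.

The piece $J_4$ extends beyond $\alpha_*$. When the last piece is $J_3$, we continue $V$ as a constant for $s\ge1.8$. This preserves \eqref{upper}, because $2.24\,\mu V|_{s=1.8}>1.8$ in each case and $(s^2-1)/s$ is increasing. So each block defines an upper solution. Its value at $s=0$ gives part (a), by Lemma~\ref{comp}.

In the last block, all the corresponding partial sums are negative and both jump inequalities are reversed. Here $V>0$ on $J_1$ and $J_2$. On $J_4$ it changes sign before $t=0.93$, that is, before $s=2$. Up to its first zero, $V$ is therefore a lower solution for every $\alpha\ge2$. This gives part (b).

\subsection{The certificate for the right arc}

For $\alpha=\alpha_*$ we have $G=1.36485(1-z^3)-(1-z)$. We cover $[0,1]$ by the pieces
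\begin{align*}
I_1&:\ z=1-(0.1t)^2,&&0\le t\le1;\\
I_2&:\ z=1-(0.35+0.25t)^2,&&|t|\le1;\\
I_3&:\ z=0.32(1-t),&&|t|\le1 .
\end{align*}
Table~\ref{tabR} gives $\tilde H$ on each piece. Put $W=\tilde H+\mu G$ and $R=\tilde H_tW+zz_t$. The contribution of a piece to the integral in Lemma~\ref{defect} is $\int|R|/W\,dt$. The column $e$ bounds this contribution, and the column $j$ gives the absolute jump from the preceding piece. Both are in units of $10^{-6}$.

\begin{table}[ht]
\caption{Approximate solutions of \eqref{eqH}.}\label{tabR}
\footnotesize
$\begin{array}{c|c|l|r|r}
\mu&&c_0,c_1,\dots&e&j\\\hline
1.4&I_1&0,141421,-14441,1121,23,-26&8&\\
&I_2&362000,189535,-35071,7249,-1825,185,-35&55&2\\
&I_3&622963,67407,-29427,724,-2738,299,-264,71&85&5\\\hline
2.6&I_1&0,141421,-26819,4733,-505,-51,43,-11&3&\\
&I_2&300785,135516,-31789,9928,-3358,973,-313,77,-19&9&1\\
&I_3&481355,47724,-19019,154,-2254,73,-256,35,-31,9&15&0\\\hline
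3.3&I_1&0,141421,-34040,7840,-1239,-28,108,-42,7&2&\\
&I_2&274532,115372,-29183,10147,-3791,1305,-483,158,-52,14&14&0\\
&I_3&426350,40334,-15616,78,-1983,20,-241,22,-30,7&14&0\\\hline
4&I_1&0,141421,-41261,11685,-2400,58,236,-125,30&4&\\
&I_2&252935,100137,-26693,9963,-3991,1528,-622,236,-91,33&42&3\\
&I_3&383489,34783,-13206,47,-1753,-7,-224,14,-29,5&12&0\\\hline
6&I_1&0,141421,-61891,26732,-8868,996,1376,-1295,567&200&\\
&I_2&208000,72133,-20949,8740,-3930,1764,-835,387,-182,84&150&42\\
&I_3&300540,24727,-9108,22,-1292,-32,-178,3,-25&11&5
\end{array}$
\end{table}

The bounds $e$ are obtained from \eqref{ps} as follows. On $I_1$, the partial sums of $W/t$ give $W\ge0.14\,t$, and we estimate $\int_0^1|R/t|\,dt$ by \eqref{ps}. On $I_2$ and $I_3$ we treat $t\le0$ and $t\ge0$ separately. On each half, $\tilde H$ is at least its smallest partial sum. Since $G$ is concave in $z$, it is at least the smaller of its two end values. This bounds $W$ from below, and \eqref{ps} bounds $\int|R|$.

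For example, for $\mu=3.3$ on $I_2$, the coefficients of $10^6R$ are, to within $0.1$,
\begin{gather*}
{-0.2},\ {-0.8},\ {-0.3},\ 0,\ {-2.8},\ 3.0,\ 3.3,\ 1.2,\ {-2.5},\\
39.9,\ 42.0,\ {-6.2},\ {-7.8},\ 1.5,\ {-0.1},\ 0.1,\ 0,\ 0 .
\end{gather*}
The integrals of $10^6|R|$ over the two halves are at most $1.6$ and $7.7$. On these halves $W$ is at least $0.214$ and $1.33$, respectively, and $1.6/0.214+7.7/1.33<14$.

For each $\mu$, the number $\tilde h$ in Lemma~\ref{data}(c) is the value of $\tilde H$ at $z=0$, and $10^6\varepsilon$ is the sum of the entries $e$ and $j$. For $\mu=3.3$, the first two pieces give $|H(0.64)-0.368019|\le16\cdot10^{-6}$. Part (c) now follows from Lemma~\ref{defect}. \qed

\end{document}
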